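\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lemma}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{\sc Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Pol}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\He}{\mathsf{He}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Woronowicz construction for arbitrary arrays]{Woronowicz construction for arbitrary arrays.\\ Classification for $N\le 3$ and the golden quantum group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the compact quantum group that the Woronowicz construction attaches to an arbitrary nondegenerate array of dimension $2$ or $3$. In these dimensions this solves a problem of Kula, who treated arrays supported on permutations. For $N=3$, if the fundamental corepresentation is irreducible and the quantum group is not of Kac type, there are exactly three possibilities: a twist of $SU_q(3)$, a twist of $SO_q(3)\times\Z_3$, and one sporadic quantum group. The last exists only at the golden ratio and is built from two free copies of a Fibonacci-type fusion category. All other cases are described as well. In large dimension the situation is the opposite: up to a cyclic direct factor every finitely presented compact quantum group occurs, and commutativity of the result is undecidable.
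\end{abstract}
\maketitle

\section{Introduction}

The Woronowicz construction \cite{Wo} turns a nondegenerate array $E$ of $N^N$ complex numbers into a compact quantum group $\G_E$. It is the largest quantum group whose $N$-dimensional fundamental corepresentation fixes the tensor $E$. The construction was designed for $SU_q(N)$, and was later applied to $SO_q(3)$ by Lance \cite{La} and to $U_q(2)$ by Wysocza\'nski \cite{Wy}. Kula \cite{Ku} asked which quantum groups it can produce. She answered the question for $N=3$ when $E$ is non-zero exactly on permutations, and left the case of arbitrary arrays open, even for $N=2$.

Other classification results in this area prescribe the representation theory. Ohn \cite{Oh} studied the Hopf algebras with the corepresentation theory of $SL(3)$. Neshveyev and Yamashita \cite{NY} classified the non-Kac compact quantum groups with the fusion rules and dimensions of $SU(n)$. In Kula's problem nothing is known in advance about corepresentations, and $\G_E$ may be finite, of Lie type or of free type. The Hopf algebra of a general multilinear form was studied in \cite{BDV,CWW}.

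Our main result, Theorem \ref{thm3}, determines $\G_E$ for every nondegenerate array with $N=3$. It therefore also lists the maximal quantum groups having an irreducible three-dimensional fundamental corepresentation with a cubic invariant. Most entries are related to Lie groups or to discrete groups. One is not. Let $\varphi=(1+\sqrt5)/2$ and consider
\begin{equation}\label{golden}
E=xzy+\varphi\,zyx+yxz+\varphi^{-1/2}\,yyy\in(\C^3)^{\otimes3}.
\end{equation}
The fundamental corepresentation of $\G_E$ is then irreducible, of quantum dimension $2\varphi$. Its corepresentation category is an equivariantization of the free product of two fusion categories with objects of dimension $\varphi$ (Theorem \ref{thmgolden}). We call $\G_E$ the \emph{golden quantum group}; we are not aware of an earlier appearance of it. In the Kac case the list includes a finite quantum group of order $324$, and the analysis also determines the quantum groups $A_{p,-m,m}(3)$, whose structure was only partly described in \cite{Ku}.

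The method is to study a single intertwiner, which measures the angles between two subspaces of $(\C^3)^{\otimes 3}$. It is the square diagram of the theory of trivalent categories \cite{MPS}. Its eigenspaces generate invariant subalgebras of $M_3(\C)$, and very few such subalgebras are possible. The splitting of $E$ into cyclic tensors is also used in \cite{Oh}. Other borrowed tools are credited where they appear.

The case $N=2$ is much easier (Theorem \ref{thm2}; compare \cite{Wa02}). For unrestricted $N$, Theorem \ref{thmN} shows that no comparable list can exist.

Section \ref{sgen} states the results. Section \ref{smor} derives normal forms from morphisms, and Section \ref{scomm} treats quantum groups generated by partial isometries. Section \ref{sdef} describes the quantum groups on the list. Reducible corepresentations are handled in Section \ref{sblocks}, and the classification is completed in Section \ref{sclass}. Section \ref{sN} concerns large $N$.

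Throughout, $\omega=e^{2\pi i/3}$, the sign $\otimes$ between vectors is omitted, and scalar products are linear in the second variable. Standard facts on compact quantum groups can be found in \cite{NT}.

\section{General theory}\label{sgen}

Let $V=\C^N$ have the orthonormal basis $e_0,\dots,e_{N-1}$. An array $E\in V^{\otimes N}$ is \emph{nondegenerate} if its $N$ slices with fixed first index are linearly independent, and the same holds for the last index. By \cite[Theorem 1.4]{Wo}, the universal $*$-algebra generated by the entries of a unitary matrix $u$ with
\begin{equation}\tag{TD}\label{TD}
\sum_{i_1,\dots,i_N}E_{i_1\dots i_N}\,u_{a_1i_1}\cdots u_{a_Ni_N}=E_{a_1\dots a_N}1
\end{equation}
is then the Hopf $*$-algebra $\Pol(\G_E)$ of a compact quantum group. We express \eqref{TD} by saying that $u$ \emph{fixes} $E$. A \emph{classical point} is a scalar matrix satisfying the defining relations. The operator
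\[
P_E=(E^*\otimes1)(1\otimes E)\in\End(V)
\]
commutes with $u$. The diagonal quantum subgroup of $\G_E$ is the dual of
\[
\Gamma_E=\langle g_0,\dots,g_{N-1}\mid g_{i_1}\cdots g_{i_N}=1\text{ whenever }E_{i_1\dots i_N}\ne0\rangle .
\]

For $N=3$ the algebra $\Pol(\G_E)$ is $\Z_3$-graded, with $u$ in degree one. This permits the graded twisting of Bichon, Neshveyev and Yamashita \cite{BNY}. Let $h\in U(V)$ be such that $h^3$ is scalar and $h^{\otimes3}E\in\C E$, and put
\[
E^h=(1\otimes h\otimes h^2)E .
\]
Form $\Pol(\G_E)\rtimes\Z_3$, with generator $t$ acting by $tut^{-1}=huh^{-1}$. The matrix $ut$ fixes $E^h$. Since twisting by $h^{-1}$ reverses the procedure, the entries of $ut$ generate a copy of $\Pol(\G_{E^h})$. We call $\G_{E^h}$ a \emph{graded twist} of $\G_E$. The two have the same coalgebra, so they have the same dimension, and $u$ is irreducible for both or for neither.

\begin{thm}\label{thm2}
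For $N=2$ the quantum groups $\G_E$ are exactly $SU_q(2)$ with $q\in\R^*$ and the duals of $\Z$, $\Z_2*\Z_2$ and $\Z_2$.
\end{thm}

\begin{thm}[Classification Theorem]\label{thm3}
Let $N=3$ and let $E$ be nondegenerate. If $u$ is reducible, then in a suitable orthonormal basis $\G_E$ is one of the following.
\begin{enumerate}
\item[(R1)] The dual of $\Gamma_E$.
\item[(R2)] $U_q(2)$ with $q\in\C^*$, or, for $q^3\in\R^*$, its subgroup on which the cube of the quantum determinant is $1$.
\item[(R3)] The subgroup of $U_q(2)$, $q^6=1$, that fixes $e_0e_0e_0+e_1e_1e_1$. It has order $18$.
\item[(R4)] The free product of $H_2^{3+}$ and $\widehat{\Z_3}$.
\end{enumerate}
If $u$ is irreducible, then up to unitary changes of basis and graded twists $\G_E$ is one of the following.
\begin{enumerate}
\item[(I1)] $SU_p(3)$ with $p\in\C^*$.
\item[(I2)] $SO_q(3)\times\Z_3$ with $0<q<1$.
\item[(I3)] The golden quantum group.
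\item[(I4)] The quantum reflection group $H_3^{3+}$.
\item[(I5)] A classical group of order $108$.
\item[(I6)] A quantum group of Cayley type (Definition \ref{cayley}), where $(\Gamma_E,|S_E|)$ is one of
\[
(\Z^2,3),\quad(\Delta,3),\quad(\Z_3^2,3),\quad(\Z_3^2,6),\quad(\Z_3^2,36).
\]
Here $\Delta$ is the $(3,3,3)$ triangle group. The last three cases have orders $27$, $54$ and $324$.
\end{enumerate}
All the cases occur, for all the indicated parameters.
\end{thm}

The quantum groups in (I1)--(I4) are defined in Section \ref{sdef}, and $U_q(2)$ in Section \ref{sblocks}.

\begin{thm}\label{thmN}
Let $\G$ be a compact matrix quantum group such that $\Pol(\G)$ is a finitely presented algebra. For every sufficiently large $N$ there is a nondegenerate array with $\G_E\cong\G\times\Z_N$. No algorithm decides, given $N$ and a nondegenerate integer array $E$, whether $\Pol(\G_E)$ is commutative.
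\end{thm}

\section{Morphisms}\label{smor}

In this section $\G$ is any compact quantum group, $u$ is a unitary corepresentation on $V$, and $\F\subset V^{\otimes3}$ is the space of tensors fixed by $u$.

\subsection{Rotation}
Let $\rho$ be the positive operator on $V$ given by the Woronowicz character, or its inverse, chosen so that the categorical rotation is
\[
\xi_1\xi_2\xi_3\mapsto\xi_2\,\xi_3\,(\rho\xi_1).
\]
The rotation restricts to a unitary on $\F$ whose cube is $1$. The matrices $\rho^{it}$ are classical points, and $\Tr\rho=\Tr\rho^{-1}$ on every subcorepresentation. A non-zero $F\in\F$ is \emph{cyclic with eigenvalue $\zeta$} if it is an eigenvector of the rotation. In an eigenbasis of $\rho$ this reads
\begin{equation}\label{cyc}
\zeta F_{jki}=\rho_iF_{ijk},\qquad\zeta^3=1 .
\end{equation}
Every element of $\F$ is the orthogonal sum of its cyclic components.

From now until the end of the section $u$ is irreducible. For cyclic $F,F'$ the intertwiner $(F^*\otimes1)(1\otimes F')$ is scalar. By \eqref{cyc} this means
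\begin{equation}\label{marg}
\sum_{j,k}F'_{ajk}\overline{F_{bjk}}=\delta_{ab}\,\frac{\rho_a^{-1}}{\Tr\rho^{-1}}\,\langle F,F'\rangle .
\end{equation}

\subsection{The angle operator}
Fix a cyclic $F$, and let $R\subset V\otimes V$ be the span of its slices $\sum_{j,k}F_{ijk}e_je_k$. For $A\in\End(V)$ write $A_i$ for $A$ acting on the $i$-th leg. The spaces
\[
L_1=\{A_1F\}=V\otimes R,\qquad L_3=\{A_3F\}=R\otimes V
\]
carry subcorepresentations of $u^{\otimes3}$ equivalent to $u\otimes\bar u$ and $\bar u\otimes u$. We identify $L_1$ with $\End(V)$. The coaction becomes the $*$-homomorphism $\alpha(A)=u(A\otimes1)u^*$. By \eqref{marg}, the scalar product is a multiple of the one given by the state $\Tr(\rho^{-1}\,\cdot\,)/\Tr\rho^{-1}$.

Let $H:L_1\to L_3$ be the orthogonal projection and put $K=H^*H$. Both are intertwiners. Hence \emph{the unital $*$-algebra generated by an eigenspace of $K$ is $\alpha$-invariant}. As an operator on $\End(V)$, $K$ is unchanged if unitaries are applied to the second and third legs of $F$.

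The next lemma is Banica's $\delta$-form condition \cite{Ba}.

\begin{lemma}\label{delta}
Let $B=\bigoplus_iB_i$ be an $\alpha$-invariant unital $*$-subalgebra of $\End(V)$ with simple summands $B_i$. Let $\sigma_i$ be the density matrix of the above state on $B_i$. Then $\Tr\sigma_i^{-1}$ does not depend on $i$.
\end{lemma}

\begin{proof}
The multiplication $m$ of $B$ is an intertwiner, so $mm^*(1)=\sum_i\Tr(\sigma_i^{-1})1_{B_i}$ is fixed by $\alpha$. It is scalar because $u$ is irreducible.
\end{proof}

\subsection{Normal forms for $\rho\neq1$}

\begin{prop}\label{nonkac}
Let $\dim V=3$, $\rho\ne1$ and $\F\neq0$. There is an orthonormal basis $x,y,z$ in which $\rho=\diag(r,1,r^{-1})$ with $r>1$, and $\F$ is spanned by
\begin{equation}\label{form}
F=a\,(xyz+r\bar\zeta\,yzx+r\bar\zeta^2\,zxy)+b\,(xzy+r\bar\zeta\,zyx+\bar\zeta^2\,yxz)+c\,yyy .
\end{equation}
Moreover, one of the following holds:
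\begin{enumerate}
\item[(A)] $c=0$ and $|b|^2=r|a|^2$;
\item[(B)] $\zeta=1$, $b=-r\omega^ka$ for some $k$, and $c=\sqrt r\,(r-1)a$;
\item[(C)] $\zeta=1$, $a=0$, $r=\varphi$ and $c=\varphi^{-1/2}b$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F\in\F$ be cyclic, and let $w_1\ge w_2\ge w_3$ be the eigenvalues of $\log\rho$. They satisfy $\sum\sinh w_i=0$. The tensor $F$ is fixed by $\rho^{it}$, and by \eqref{marg} every index occurs in its support. So each $w_i$ belongs to a triple of eigenvalues, repetitions allowed, with sum zero.

Suppose $w_2>0$. Then $w_1<-w_3<w_1+w_2$. A zero-sum triple containing $w_1$ contains $w_3$, and its third member lies strictly between $0$ and $w_2$. This is impossible. By symmetry $w_2<0$ is impossible too. So $\rho=\diag(r,1,r^{-1})$, and we give $x,y,z$ the weights $1,0,-1$. As $F$ has weight zero, \eqref{cyc} gives \eqref{form}, with $\zeta=1$ if $c\ne0$.

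Normalize $|a|^2+|b|^2=1$ and put $c'=c/\sqrt r$. Then \eqref{marg} becomes
\begin{equation}\label{gamma}
1-|c'|^2=r|a|^2+r^{-1}|b|^2 .
\end{equation}
If $c=0$ this is (A). Let $c\neq0$. Then $b\ne0$, and $R$ has the orthonormal basis
\[
\xi_+=a\,xy+b\,yx,\qquad \xi_0=\sqrt r\,a\,zx+\frac b{\sqrt r}\,xz+c'yy,\qquad\xi_-=a\,yz+b\,zy .
\]
The operator $H$ preserves weights. In weights $\pm2$ its singular value is $s=|ab|$. In weight $1$, from the basis $y\xi_+,x\xi_0$ to the basis $\xi_+y,\xi_0x$, its matrix is
\begin{equation}\label{H1}
H_1=\begin{pmatrix}a\bar b&\bar ac'\\ b\bar c'&a\bar b\end{pmatrix}.
\end{equation}
In weight $-1$ its matrix is $H_1^*$.

We claim that $s$ is a singular value of $H_1$. Otherwise the $s^2$-eigenspace of $K$ contains the matrix unit of weight $2$ and consists of matrices of even weight. It then generates the algebra $M_2(\C)\oplus\C$ of all such matrices. Lemma \ref{delta} gives $r+r^{-1}=1$, which is absurd. Therefore
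\[
0=\det(H_1^*H_1-s^2)=-|c'|^2\Big(s^2(1-|c'|^2)+2\operatorname{Re}(a\bar b)^3\Big).
\]
If $a\ne0$, this and \eqref{gamma} give $r|a|^2+r^{-1}|b|^2\le2|ab|$. So equality holds, $|b|=r|a|$ and $(a\bar b)^3<0$. Then \eqref{gamma} determines $|c|$. Changing the phase of $y$ gives (B).

If $a=0$, take $b=1$, so that $|c|^2=r-1$. Consider the eigenspace $L_1\cap L_3$ of $K$. By \eqref{H1} it lies in weight zero. It contains $F$ and $zyx$, but not $xzy$. So it is the two-dimensional algebra generated by the projection onto $\C z$. By Lemma \ref{delta} this projection has state $1/2$, that is $r=1+r^{-1}$. Changing the phase of $y$ gives (C).

In all three cases $|b|>|a|$. By \eqref{marg} at the index $x$, no two cyclic tensors are orthogonal. Hence $\dim\F=1$.
\end{proof}

\subsection{Normal forms for $\rho=1$}\label{skac}
When $\dim V=3$ we take indices in $\Z_3$. For $\psi\in\C^{\Z_3}$ put
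\[
E_\psi=\sum_{j+k+l=0}\psi_{k-j}\,e_je_ke_l .
\]

\begin{lemma}\label{kac}
Let $\rho=1$ and let $F$ be cyclic with eigenvalue $\zeta$. In a suitable orthonormal basis:
\begin{enumerate}
\item[(a)] if $\dim V=2$, then $\zeta=1$ and $F$ is a multiple of $e_0e_0e_0+e_1e_1e_1$;
\item[(b)] if $\dim V=3$ and $\zeta\ne1$, then $F$ is supported on permutations;
\item[(c)] if $\dim V=3$ and $\zeta=1$, then $F=E_\psi$ for some $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{marg} and \eqref{cyc}, the moment map of $SU(V)$ vanishes at $F$. We use the Kempf--Ness theorem \cite{KN}: such a vector has a closed $SL(V)$-orbit, and the zeros of the moment map in that orbit form one $SU(V)$-orbit.

For $\zeta\ne1$ the $\zeta$-eigenspace of the rotation is the standard representation of $SU(2)$, or the adjoint representation of $SU(3)$. The first has no non-zero closed orbit. In the second the zeros of the moment map are the normal matrices. These can be moved to weight zero, which proves (b).

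For $\zeta=1$ the eigenspace is $S^3V\oplus\Lambda^3V$, and $SU(V)$ acts trivially on $\Lambda^3V$. Every closed orbit of binary cubics contains a multiple of $x^3+y^3$. Every closed orbit of ternary cubics meets the span of $x^3+y^3+z^3$ and $xyz$. The moment map vanishes on these forms, which proves (a) and (c).
\end{proof}

In case (b), the twist by $h=\diag(1,1,\eta)$, for a suitable cube root of unity $\eta$, has eigenvalue $1$. So it is some $E_\psi$ with $\psi_0=0$.

We now compute $K$ for $F=E_\psi$. Let $Xe_j=e_{j+1}$ and $Ze_j=\omega^je_j$. These generate the Heisenberg group $\He$ of order $27$, and the $E_\psi$ are exactly the tensors fixed by $\He$. For $g=(m,n)\in\Z_3^2$ choose multiples $W_g$ of $X^mZ^n$ with $W_gW_{g'}=\omega^{\langle g,g'\rangle}W_{g+g'}$, where $\langle\cdot,\cdot\rangle$ is a symplectic form. The $W_g$ span inequivalent characters of $\He$. Hence, for $\|F\|=1$,
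\begin{equation}\label{lambda}
H\big((W_g)_1F\big)=\lambda_g\,(W_g)_3F,\qquad\lambda_g=\langle F,(W_g\otimes1\otimes W_g^*)F\rangle .
\end{equation}
The operator $W_g\otimes1\otimes W_g^*$ preserves the family $E_\psi$ and acts on $\psi$ as a multiple of $X^{-m}Z^n$.

Thus $K$ has one eigenvalue for each of the four lines through $0$ in $\Z_3^2$. Take $\|\psi\|=1$ and put $\beta=\sum_{d<d'}|\psi_d|^2|\psi_{d'}|^2$. The four eigenvalues are
\begin{equation}\label{four}
1-3\beta\quad\text{(the line of $Z$)},\qquad\Big|\sum_d\omega^{nd}\,\overline{\psi_d}\,\psi_{d+1}\Big|^2\quad(n\in\Z_3).
\end{equation}
If $\psi$ has a zero coordinate, the last three are equal to $\beta$.

The normalizer of $\He$ in $U(3)$ permutes the four lines transitively. So a change of basis moves any line to that of $Z$ and keeps the form $E_\psi$. The new coordinates of $\psi$ are its components along the eigenvectors of the corresponding operator $X^{-m}Z^n$. Every vector whose entries are cube roots of unity is an eigenvector of one of the operators $XZ^n$.

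\section{Commutation relations for generators}\label{scomm}

Call $E\in(\C^3)^{\otimes3}$ \emph{Latin} if it is supported on triples with $j+k+l=0$ and $|E_{jkl}|=m_{k-j}$ depends only on $k-j$. Put $I=\{d:m_d\ne0\}$ and assume $|I|\ge2$. Then $\Gamma=\Gamma_E$ is $\Z^2$ if $0\notin I$, it is $\Delta$ if $0\in I\neq\Z_3$, and it is $\Z_3^2$ if $I=\Z_3$. The Cayley digraph of $\Gamma$ has an edge $(x,j)$ with label $j$ from $x$ to $xg_j$.

A \emph{symmetry of $E$} is an automorphism $\gamma$ of this digraph that fixes the identity and admits a $\T$-valued function $\eta$ on edges with the following property. Whenever $\gamma$ maps a path with labels $j,k,l$ to a path with labels $a,b,c$,
\[
E_{abc}=\eta_1\eta_2\eta_3E_{jkl},
\]
where the $\eta_i$ are the values of $\eta$ along the first path. The symmetries form a finite group $S_E$. For $\gamma\in S_E$ choose $\eta$ and define operators on $\ell^2(\Gamma)$ by
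\[
\pi_\gamma(u_{aj})\delta_{xg_j}=\begin{cases}\eta(x,j)\,\delta_x&\text{if }\gamma(xg_j)=\gamma(x)g_a,\\0&\text{otherwise.}\end{cases}
\]
They form a unitary matrix, and \eqref{TD} is the defining property of $\eta$. So $\pi_\gamma$ is a representation of $\Pol(\G_E)$. Quantum groups attached to Cayley graphs in a related way appear in \cite{RV}.

\begin{defi}\label{cayley}
$\G_E$ is of \emph{Cayley type} if $\bigoplus_{\gamma\in S_E}\pi_\gamma$ is faithful on $\Pol(\G_E)$.
\end{defi}

\begin{prop}\label{propcay}
Let $E$ be Latin with $|I|\ge2$. Suppose that $\rho=1$ for $\G_E$ and that the diagonal matrices form an $\alpha$-invariant algebra. Then $\G_E$ is of Cayley type, and $\Pol(\G_E)$ has a basis indexed by $S_E\times\Gamma_E$.
\end{prop}

\begin{proof}
\emph{Step 1: relations.} Invariance of the diagonal means that $u_{aj}u_{bj}^*=0$ for $a\ne b$ and that the $p_{aj}=u_{aj}u_{aj}^*$ are projections. Put $q_{aj}=u_{aj}^*u_{aj}$. Since $u$ and $\bar u$ are unitary, $(p_{aj})$ and $(q_{aj})$ are magic unitaries. They have size $3$, so their entries generate commutative algebras $\mathcal P$ and $\mathcal Q$ \cite{Wa98}.

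In Steps 1 and 2, $(a,b,c)$ and $(j,k,l)$ denote triples with sum zero. From \eqref{TD} and unitarity we get $\sum_{k}E_{jkl}u_{bk}u_{cl}=E_{abc}u_{aj}^*$. Multiplying by $p_{bk}$ on the left, or by $q_{cl}$ on the right, gives
\begin{equation}\label{rel1}
E_{jkl}\,u_{bk}u_{cl}=E_{abc}\,p_{bk}u_{aj}^*=E_{abc}\,u_{aj}^*q_{cl}.
\end{equation}
Consequently
\begin{equation}\label{rel2}
u_{aj}p_{bk}=q_{cl}u_{aj}
\end{equation}
whenever $b-a\in I$. For fixed $a,j,k$ this covers at least two values of $b$, and the third follows because $\sum_bp_{bk}=\sum_cq_{cl}=1$. So \eqref{rel2} always holds. In particular $q_{aj}p_{bk}=u_{aj}^*q_{cl}u_{aj}$ is self-adjoint. Thus $\mathcal B=\mathcal P\mathcal Q$ is a commutative algebra.

\emph{Step 2: an invariant commutative algebra.} We construct a finite-dimensional commutative algebra $\mathcal A\supset\mathcal B$ with $u_{aj}\mathcal Au_{aj}^*\subset\mathcal A$. It will be generated by range projections of products of the $u_{aj}$.

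Suppose some $d$ is not in $I$. By \eqref{rel1}, $u_{bk}u_{b+d,l}=0$ for $l\ne k+d$. Hence $q_{bk}\le p_{b+d,k+d}$, and summing over $k$ gives equality. We take $\mathcal A=\mathcal P=\mathcal Q$ and use \eqref{rel2}.

Suppose $I=\Z_3$. By \eqref{rel1}, the partial isometries $u_{bk}u_{cl}$ and $u_{aj}^*q_{cl}$ agree up to a phase. For $f\in\mathcal Q$, this and \eqref{rel2} give
\[
q_{cl}\,u_{aj}fu_{aj}^*\,q_{cl}=u_{cl}^*u_{bk}^*fu_{bk}u_{cl}\in u_{cl}^*\mathcal Bu_{cl}.
\]
Also $q_{cl}\mathcal P\subset u_{cl}^*\mathcal Bu_{cl}$. The algebras $\mathcal P$ and $u_{aj}\mathcal Qu_{aj}^*$ commute with $\mathcal Q$, and after multiplication by $q_{cl}$ they all lie in the commutative algebra $u_{cl}^*\mathcal Bu_{cl}$. Summing over $l$ shows that they commute with each other. Let $\mathcal A$ be generated by them and $\mathcal Q$. It is invariant because $u_{aj}\mathcal Pu_{aj}^*\subset\mathcal B$ and
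\[
u_{bk}u_{cl}\,\mathcal Q\,u_{cl}^*u_{bk}^*=p_{bk}\,u_{aj}^*\mathcal Qu_{aj}\subset\mathcal B .
\]
In both cases conjugation by $u_{aj}$ embeds $\mathcal Aq_{aj}$ in $\mathcal Ap_{aj}$. Summing dimensions over $j$ shows that it is onto.

\emph{Step 3: the basis.} Let $e$ be a minimal projection of $\mathcal A$. For each $j$ there is exactly one $a$ with $eu_{aj}\ne0$, and conversely. Then $eu_{aj}=u_{aj}e'$ with $e'$ minimal. Iterating, we obtain a bijection $j_1\dots j_n\mapsto a_1\dots a_n$ on words, such that $eu_{a_1j_1}\cdots u_{a_nj_n}$ is a partial isometry with range projection $e$. All other such products vanish.

Multiply \eqref{TD} by a minimal projection $e'$. A single term survives:
\[
E_{jkl}\,e'u_{aj}u_{bk}u_{cl}=E_{abc}\,e' .
\]
So relators of $\Gamma$ correspond to relators, and inserting one changes the partial isometry only by a phase. The relators also present $\Gamma$ as a monoid. Hence the partial isometry depends, up to a phase, only on $x=g_{j_1}\cdots g_{j_n}$. Choose one and call it $w_{e,x}$. Likewise $\gamma_e(x)=g_{a_1}\cdots g_{a_n}$ is a well-defined automorphism of the digraph. Defining $\eta$ by $w_{e,x}u_{aj}=\eta(x,j)w_{e,xg_j}$, we see from \eqref{TD} that $\gamma_e\in S_E$.

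The map $e\mapsto\gamma_e$ is injective, because $\mathcal A$ is generated by range projections of products. It is surjective, because for $\gamma\in S_E$ the vector $\delta_1$ is an eigenvector of $\pi_\gamma(\mathcal A)$ and selects an $e$ with $\gamma_e=\gamma$. The $u_{aj}$ generate $\Pol(\G_E)$ as an algebra, so the $w_{e,x}$ span it. Finally, $\langle\delta_1,\pi_\gamma(w_{e,x})\delta_y\rangle\neq0$ exactly when $\gamma=\gamma_e$ and $y=x$. This gives both linear independence and faithfulness.
\end{proof}

\begin{lemma}\label{orders}
In Proposition \ref{propcay} suppose also that $u$ is irreducible.
\begin{enumerate}
\item[(a)] If $|I|=2$, then $|S_E|=3$, unless $E$ is cyclic and its two non-zero moduli are equal.
\item[(b)] If $|I|=3$, and either the moduli are not all equal or $E=E_\psi$, then $|S_E|\in\{3,6,36\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By irreducibility and faithfulness, $S_E$ is transitive on $\{g_0,g_1,g_2\}$. So $3$ divides $|S_E|$.

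(a) The digraph is the triangular tiling of the plane, and its two families of triangles correspond to the two elements of $I$. The stabilizer of a vertex consists of three rotations and three reflections, and the reflections exchange the families. A symmetry preserves $|E_{jkl}|$ and the ratio $E_{klj}/E_{jkl}$. So a reflection is a symmetry only in the excluded case.

(b) The digraph has three levels, each a copy of $\Z_3$, with all edges from one level to the next. The triangle with vertices $x,y,z$ has $k-j=x+y+z$. The automorphisms fixing the identity are the $72$ maps
\[
(x,y,z)\mapsto(\epsilon_0x,\ \epsilon_1y+c_1,\ \epsilon_2z+c_2),\qquad\epsilon_i=\pm1 .
\]
If the moduli are not all equal, preserving $m_{x+y+z}$ forces the three signs to agree and determines $c_1+c_2$ from them. So $|S_E|\le6$.

Otherwise $E=E_\psi$. A $\T$-valued function of $x,y,z$ is a product of functions of two variables if and only if its mixed third difference is $1$. For $\psi_{x+y+z}$ this difference is $\kappa(x+y+z)$, where $\kappa(s)=(\psi_{s+1}/\psi_{s+2})^3$. So the symmetries are the maps that preserve this third difference. If $\kappa$ is not constant, we get $|S_E|\le6$ as before. If it is a constant, then $\kappa^3=1$ and the condition is $\kappa^{\epsilon_0\epsilon_1\epsilon_2}=\kappa$. For $\kappa\ne1$ this gives $|S_E|=36$.

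The value $\kappa=1$ does not occur. Indeed, $\psi$ would then be an eigenvector of some $XZ^n$, so in another basis it would have a single non-zero coordinate. In that basis $\Gamma_E$ is infinite, whereas $\G_E$ is finite by Proposition \ref{propcay}.
\end{proof}

\section{Definitions of the quantum groups}\label{sdef}

\subsection{Quantum groups $SU_p(3)$ and $H_n^{3+}$}
For $p\in\C^*$, $SU_p(3)$ denotes $\G_F$ for the tensor \eqref{form} with $a=1$, $b=p$, $c=0$, $r=|p|^2$ and $\zeta=1$. This is $SU_{p,0}(3)$ of \cite{Ku}. For $p=-q<0$ it is Woronowicz's $SU_q(3)$. The phase of $p$ comes from twisting by a bicharacter of the weight lattice, so $u$ is always irreducible. The tensors of type (A) with $\zeta\ne1$ are twists of these by $h=\diag(1,1,\omega^{\pm1})$.

A unitary $n\times n$ matrix $u$ fixes $\sum_ie_ie_ie_i$ if and only if $u_{aj}u_{bj}=\delta_{ab}u_{aj}^*$. These relations say that the $u_{aj}$ are normal and that the elements $u_{aj}u_{aj}^*=u_{aj}^3$ form a magic unitary. They define the quantum reflection group $H_n^{3+}=\Z_3\wr_*S_n^+$ \cite{BV}.

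\subsection{Quantum groups $SO_q(3)\times\Z_3$}
The corepresentation $v$ of $SU_q(2)$ of spin one generates $SO_q(3)$. It fixes a tensor $B\in V^{\otimes2}$ and a tensor $E\in V^{\otimes3}$, and these generate all intertwiners \cite{Ba,MPS}. The Clebsch--Gordan coefficients show that $E$ is of type (B) with $k=0$ and $r=q^{-2}$. The other values of $k$ are its twists by $\diag(\omega,1,\omega^2)^{\pm1}$.

\begin{prop}\label{so3}
For this tensor, $\G_E=SO_q(3)\times\Z_3$.
\end{prop}

\begin{proof}
Scalar cube roots of unity fix $E$, so the right-hand side is a subgroup of $\G_E$. With $s=r/(1+r^2)<1/2$, formulas \eqref{gamma} and \eqref{H1} show that the singular values of $H$ on the parts of spin $0$, $1$, $2$ are $1$, $1-s$, $s$. These are distinct and non-zero. Hence $\End(u\otimes\bar u)$ has dimension $3$ and $u\otimes\bar u\cong\bar u\otimes u$. By Frobenius reciprocity $\End(u\otimes u)$ has dimension $3$, so it coincides with $\End(v\otimes v)$.

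Therefore $\C B$ carries a one-dimensional corepresentation $g$ of $\G_E$. The non-zero scalar $(B^*\otimes1)(1\otimes B)$ intertwines $u\otimes g$ and $g\otimes u$, so $g$ is central. Three nested copies of $B$ span a copy of $g^3$ in $V^{\otimes6}$ that is not orthogonal to $E\otimes E$. So $g^3=1$. Now $ug$ fixes $B$ and $E$. Hence $\Pol(\G_E)$ is a quotient of $\Pol(SO_q(3))\otimes\C[\Z_3]$.
\end{proof}

\subsection{The golden quantum group}
Let $\mathrm{Fib}$ be the unitary fusion category with simple objects $1,\tau$ and $\tau\otimes\tau=1\oplus\tau$. Put $\mathcal D=\mathrm{Fib}\boxtimes\mathrm{Hilb}_{\Z_3}$; this is the category of $SU(3)$ at level $2$. It is generated by $t=\tau\boxtimes\chi$, where $\chi$ generates $\Z_3$. There is a morphism $\nu:1\to t^{\otimes3}$, unique up to a scalar, and it is rotation invariant.

Let $\Z_2$ act on the free product $\mathcal D*\mathcal D$ \cite{AD,BJ} by exchanging the factors, and let $\mathcal C=(\mathcal D*\mathcal D)^{\Z_2}$ be the equivariantization.

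\begin{thm}\label{thmgolden}
For the tensor \eqref{golden}, the corepresentation category of $\G_E$ is $\mathcal C$. The fundamental corepresentation is the simple object $t_1\oplus t_2$, where $t_1,t_2$ are the two copies of $t$.
\end{thm}

\begin{proof}
\emph{A fibre functor.} The action of $\mathrm{Fib}$ on itself, with $\chi$ acting trivially, is a unitary tensor functor from $\mathcal D$ to the category of Hilbert spaces $(Y_{ij})_{i,j\in\{0,1\}}$ with the matrix tensor product. The image of $t$ has dimension matrix $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$. On the second free factor use the same functor with the labels $0$ and $1$ exchanged. This gives a $\Z_2$-equivariant functor on $\mathcal D*\mathcal D$.

On equivariant objects, where $Y_{ij}\cong Y_{i+1,j+1}$, the rule $Y\mapsto Y_{00}\oplus Y_{01}$ is a unitary tensor functor to Hilbert spaces. By Tannaka--Krein duality \cite{Wo}, $\mathcal C$ is the corepresentation category of a compact quantum group $\G$. It is generated by the irreducible corepresentation $u=t_1\oplus t_2$, which has dimension $3$ and quantum dimension $2\varphi$. In particular $\rho\ne1$.

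\emph{The tensor.} Proposition \ref{nonkac} applies to $\nu_1+\nu_2$, with $\zeta=1$. The operator $H$ vanishes on $t_1\bar t_2\oplus t_2\bar t_1$. It is invertible on $t_i\bar t_i$, where its singular values are the Fibonacci recoupling constants $1$ and $\varphi^{-1}$. So $\ker H$ has quantum dimension $2\varphi^2$. This is not an integer, so $\ker H$ is not contained in weight zero. In cases (A) and (B) it would be, by \eqref{H1}. We are therefore in case (C), and $\G\subset\G_E$.

\emph{Equality.} We must show that $\nu_1+\nu_2$ generates all morphisms of $\mathcal C$ between words in $u$ and $\bar u$.

First, every morphism of $\mathcal D$ between words in $t,\bar t$ is a linear combination of planar webs built from $\nu$ and $\nu^*$. Indeed, $\End(t^{\otimes n})$ is the Jones algebra of index $\varphi^2$, generated by the projections onto $\bar t\subset t\otimes t$. The webs $\bar t\to t\otimes t$ and $1\to t^{\otimes3}$ reduce the general case to this one.

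Morphisms of a free product are spanned by planar arrangements of morphisms of the factors. So the morphisms of $\mathcal C$ are spanned by sums $D+D'$, where $D$ is a web with each connected component coloured $1$ or $2$, and $D'$ has the opposite colouring. The same web built from $\nu_1+\nu_2$ is the sum over all colourings.

The support projections of $H^*H$ and $HH^*$ are intertwiners of $\G_E$. They project onto the parts of $u\otimes\bar u$ and $\bar u\otimes u$ where the two strands have the same colour. By inserting one of them, or its complement, we can prescribe whether two components bordering a common region have equal colours. If the two strands involved are parallel, first insert a bigon in one of them. This only multiplies the web by a non-zero scalar and provides an antiparallel strand. The adjacency graph of the components is connected, so we obtain exactly $D+D'$.
\end{proof}

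\section{Two-blocks decomposition}\label{sblocks}

\begin{lemma}\label{two}
Let $v$ be an irreducible two-dimensional corepresentation, and let $B\in\C^2\otimes\C^2$ span a one-dimensional subcorepresentation of $v\otimes v$. Then $B$ is a multiple of $B_q=e_0e_1-q\,e_1e_0$, $q\in\C^*$, in a suitable orthonormal basis.
\end{lemma}

\begin{proof}
By irreducibility the matrix of $B$ is invertible. If $\rho\neq1$, its eigenvalues are $r^{\pm1}$ and $B$ has weight zero, so $B$ is antidiagonal. If $\rho=1$, then $B$ is a multiple of a unitary matrix. Choose a basis with $B_{00}=0$, which is possible since a binary quadratic form has a non-trivial zero. Unitarity gives $B_{11}=0$.
\end{proof}

Note that $P_{B_q}=-\diag(q,\bar q)$.

\begin{proof}[Proof of Theorem \ref{thm2}]
If $u$ is irreducible, then $E$ is a multiple of $B_q$ and $P_E$ is scalar. So $q$ is real and $\G_E=SU_q(2)$. If $u$ is reducible, it is diagonal in some basis and $\G_E$ is the dual of $\Gamma_E$. This group is $\Z$ if $E$ is antidiagonal, $\Z_2*\Z_2$ if $E$ is diagonal, and $\Z_2$ otherwise. The three duals occur for $B_i$, for $\diag(1,2)$, and for a generic $E$.
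\end{proof}

The quantum group $U_q(2)$ of \cite{Wy,ZZ,Ku} is generated by a unitary $2\times2$ matrix $v$ and a unitary $g$ subject to $v^{\otimes2}B_q=B_q\otimes g^{-1}$. Thus $g^{-1}$ is the quantum determinant.

\begin{prop}\label{reducible}
If $N=3$ and $u$ is reducible, then $\G_E$ is one of (R1)--(R4). Each quantum group in (R2)--(R4) occurs.
\end{prop}

\begin{proof}
If $u$ is a sum of three one-dimensional corepresentations we get (R1). Otherwise $u=v\oplus g$ with $v$ irreducible of dimension two. Then $\G_E$ is the largest quantum group with this block form that fixes $\F$. The space $\F$ splits according to the blocks on the three legs. Up to rotation there are three possible parts.
\begin{itemize}
\item Type $ggg$ gives the relation $g^3=1$.
\item Type $vvg$ is at most one-dimensional, by irreducibility. By Lemma \ref{two} it gives the relation of $U_q(2)$.
\item Type $vvv$ forces $\rho=1$, since three eigenvalues $r^{\pm1}$ have product $1$ only if $r=1$. By Lemma \ref{kac}(a) it consists of symmetric tensors and contains $e_0e_0e_0+e_1e_1e_1$. By \eqref{marg} it contains no non-zero tensor orthogonal to this one. It gives the relations of $H_2^{3+}$.
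\end{itemize}
Rotated tensors give no further relations, because the rotation depends only on $\rho$, which is unchanged in a subgroup where $v$ stays irreducible.

If type $vvg$ is absent, nondegeneracy forces both other types, and we get (R4).

If $vvg$ is present and $vvv$ is absent, we get $U_q(2)$ or its subgroup $g^3=1$. The operator $P_{B_q}$ intertwines $v\otimes g^{-1}$ and $g^{-1}\otimes v$. So in the second case $P_{B_q}^3$ commutes with $v$, and $q^3\in\R$. This is (R2).

Suppose both $vvg$ and $vvv$ are present. The span of $e_0e_0$ and $e_1e_1$ carries the irreducible corepresentation $\bar v$. So $B$ is orthogonal to it, and $B=B_q$ with $|q|=1$ in the same basis. The projection $v_{00}v_{00}^*$ is central and splits the algebra into two summands. On the first, $v$ is diagonal with commuting entries of order three. On the second, $v$ is antidiagonal with unitary entries $h_0,h_1$, and the relations become
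\[
h_0^3=h_1^3=1,\qquad h_1h_0=q^2h_0h_1 .
\]
Irreducibility requires the second summand to be non-zero, so $q^6=1$. Both summands then have dimension $9$. The relation $g^3=1$ either holds already or kills the second summand. This is (R3).

Conversely, let $E$ be a generic linear combination of the relevant tensors and their rotations. Then $P_E$ is diagonal. Its last entry differs from the first two, because it involves different monomials in the coefficients. So $\G_E$ preserves the blocks and fixes each of the tensors.
\end{proof}

\section{Classification result}\label{sclass}

Let $N=3$ and let $u$ be irreducible. If $\rho\ne1$, Proposition \ref{nonkac} and Section \ref{sdef} give (I1), (I2) or (I3). It remains to treat $\rho=1$.

\subsection{Case (1): $E$ is cyclic}
After a change of basis and a graded twist, $E=E_\psi$ with $\|\psi\|=1$. Consider the four eigenvalues \eqref{four}. Either they are all equal, or one of them differs from the other three, or they form two pairs.

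\medskip
\emph{(1a) All four are equal.} We first show that $\psi$ has a zero coordinate after a change of basis. This is the known description of the equiangular Heisenberg orbits in $\C^3$ that were found in \cite{Za}; we include the short argument.

Suppose $\psi_0\psi_1\psi_2\ne0$. The last three numbers in \eqref{four} agree exactly when the sequence $\overline{\psi_d}\psi_{d+1}$ is orthogonal to its shift, that is when
\[
\sum_d\overline{\psi_d}^{\,2}/\psi_d=0 .
\]
Their common value is then $\beta$, so $\beta=1/4$. The three terms of the sum form a triangle with sides $|\psi_d|$. By Heron's formula its area is $\frac14\sqrt{4\beta-1}=0$. So the terms are collinear. Hence, up to a common phase, $\psi_d=\eta_dx_d$ with $\eta_d^3=1$, $x_d\in\R$ and $\sum x_d=0$. Thus $\psi$ is orthogonal to $(\eta_d)$, an eigenvector of some $XZ^n$. In the corresponding basis $\psi$ has a zero coordinate.

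Now $1-3\beta=\beta$ says that the other two coordinates have equal moduli. Twisting by $X$ shifts the coordinates of $\psi$ cyclically. So $\G_E$ is a graded twist of $SU_p(3)$ with $|p|=1$.

\medskip
\emph{(1b) One eigenvalue differs from the other three.} Move its line to that of $Z$. Its eigenspace generates the diagonal matrices, which are therefore $\alpha$-invariant. If $\psi$ has one non-zero coordinate, $\G_E$ is a graded twist of $H_3^{3+}$. Otherwise Proposition \ref{propcay} and Lemma \ref{orders} give (I6). The exception in Lemma \ref{orders}(a) belongs to case (1a).

\medskip
\emph{(1c) The eigenvalues are $s,s,s',s'$ with $s>s'$.} Let $P\G$ be the quantum group whose Hopf algebra is the degree-zero part of $\Pol(\G_E)$. It acts on the algebras $L_1\cong\End(V)$ and $L_3\cong\End(V)^{\rm op}$.

The $s$-eigenspace generates $L_1$, and its image under $H$ generates $L_3$. So $u\otimes\bar u$ and $\bar u\otimes u$ generate the same tensor category. This category is stable under $w\mapsto u\otimes w\otimes\bar u$, and so it contains $u^{\otimes3}\subset u^{\otimes3}\otimes\bar u^{\otimes3}$. Hence $P\G$ acts faithfully on $L_1$.

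The quantum group $P\G$ contains $A=\He/\Z_3$. As in \cite{BBC}, twist it by the cocycle $\omega^{-\langle g,g'\rangle}$ on $\widehat A$. Intertwiners and dimensions do not change. The products on $L_1$ and $L_3$ become, respectively,
\[
W_g\cdot W_{g'}=W_{g+g'},\qquad W_g\cdot W_{g'}=\omega^{\langle g,g'\rangle}W_{g+g'} .
\]
So the twisted quantum group acts faithfully on the nine points of $A$ and preserves the span of the characters on two lines. It is therefore a quantum symmetry group of the $3\times3$ rook graph. By \cite{BB}, the quantum automorphism group of this graph is the classical group $S_3\wr\Z_2$. Hence the twisted quantum group is $A\rtimes L$, where $L$ lies in the dihedral subgroup of order $8$ of $GL_2(\Z_3)$ that preserves the pair of lines. In particular $\dim\Pol(\G_E)=27|L|$.

An element $M\in L$ acts on $L_1$ by $W_g\mapsto W_{Mg}$, and on $L_3$ by an automorphism $W_g\mapsto c(g)W_{Mg}$. Multiplicativity on $L_3$ forces $\det M=1$ and makes $c$ a character. So $L$ is a subgroup of a cyclic group of order $4$. If $L\subset\{\pm1\}$, the diagonal matrices are $\alpha$-invariant, and we conclude as in (1b).

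Otherwise let $M$ have order $4$. Since $H$ is an intertwiner, \eqref{lambda} gives $\lambda_{Mg}=c(g)\lambda_g$. Graded twisting by elements of $\He$ multiplies $\lambda$ by an arbitrary character, and $1-M$ is invertible. So after a twist we have $\lambda_{Mg}=\lambda_g$.

Choose $U\in U(V)$ with $UW_gU^*=W_{Mg}$. The tensors $U^{\otimes3}E$ and $E$ have the same $\lambda$. The operators $W_g\otimes1\otimes W_g^*$ span all operators on the three-dimensional space of the $E_\psi$, so these two tensors are proportional. Thus a multiple of $U$ is a classical point. Together with $\He$ it generates a group of order at least $108=\dim\Pol(\G_E)$. So $\G_E$ is that group, and we get (I5).

\subsection{Case (2): $E$ is not cyclic}
The quantum group fixes every cyclic component of $E$. One component $F$ has eigenvalue $\zeta\ne1$. By Lemma \ref{kac}(b) we may assume that $F$ is supported on permutations; put $a=F_{012}$ and $b=F_{021}$. Let $F'$ be another component, with eigenvalue $\zeta'\ne\zeta$, and put $a'=F'_{012}$ and $b'=F'_{021}$.

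The left-hand side of \eqref{marg} vanishes for $F$ and $F'$. Its diagonal entries give
\begin{equation}\label{disj}
a'\bar a=b'\bar b=0 .
\end{equation}
Its off-diagonal entries give, for every permutation $(i,j,k)$,
\begin{equation}\label{off}
F'_{jjk}\,\big(F_{ijk}+\zeta'F_{ikj}\big)=0 .
\end{equation}
If $a^3+b^3\ne0$, it follows that $F'$ is supported on triples with sum zero.

Suppose $a^3+b^3=0$. Then $a'=b'=0$. The ratios $F_{i,i+1,i+2}/F_{i,i+2,i+1}$ equal $\zeta^ia/b$, so after a cyclic relabelling they are $-\zeta^i$. If $\zeta'=\zeta^2$, then by \eqref{off} the tensor $F'$ is supported on the rotations of $001$ and $002$. This contradicts \eqref{marg} for the pair $F',F'$. So $\zeta'=1$, and \eqref{off} shows that $F'$ is a multiple of $e_0e_0e_0$ plus a symmetric cubic in $e_1,e_2$. The group $SU(2)$ acting on $e_1,e_2$ fixes $F$. By \eqref{marg} and the argument of Lemma \ref{kac}(a), one of its elements makes $F'$ diagonal.

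So in all cases the components are supported on triples with sum zero, and by \eqref{marg} each of them is Latin. By \eqref{disj}, applied to each pair, they have disjoint supports. Hence $E$ is Latin with $|I|\ge2$.

If $|a|\neq|b|$, the operator $K$ of $F$ separates the diagonal matrices from the off-diagonal ones. This follows from \eqref{four}, since $F$ has a graded twist $E_\psi$ with $\psi_0=0$. If $|a|=|b|$, then $F'$ is diagonal and its operator $K$ is the projection onto the diagonal matrices. In both cases Proposition \ref{propcay} applies, and $\G_E$ is of Cayley type.

Lemma \ref{orders} now gives (I6), except possibly when $|I|=3$ and the three moduli of $E$ are equal. In that case note that each $\pi_\gamma(u)$ fixes $F$, so every symmetry preserves the support of $F$. This is a non-constant condition on $x+y+z$, and the argument of Lemma \ref{orders}(b) gives $|S_E|\in\{3,6\}$.

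\subsection{Proof of the Classification Theorem}
Proposition \ref{reducible} and the cases above show that the list is complete. It remains to check that everything occurs.

Case (R1) occurs whenever $P_E$ is diagonal with distinct entries. Cases (R2)--(R4) occur by Proposition \ref{reducible}, and (I1)--(I4) by Section \ref{sdef}.

For (I5) take $\psi=(1+\sqrt3,1,1)$. The Fourier matrix fixes $E_\psi$ and leaves none of the four lines invariant, and $\beta\ne1/4$ after normalization. So we are in case (1c) with $|L|=4$.

For (I6) take $\psi$ proportional to
\[
(0,1,2),\qquad(1,2,0),\qquad(1,\delta,2\delta),\qquad(1,\delta,\delta),\qquad(1,e^{2\pi i/9},e^{-2\pi i/9}),
\]
with small $\delta>0$. By \eqref{four}, each is in case (1b) for the line of $Z$. The proof of Lemma \ref{orders} gives the five listed pairs, in this order. For the last vector $\kappa=\omega^2$. \qed

\section{Arbitrary dimension}\label{sN}

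\begin{proof}[Proof of Theorem \ref{thmN}]
Choose a self-conjugate fundamental corepresentation $v$ of $\G$ on $\C^n$. By Tannaka--Krein duality, $\Pol(\G)$ is presented by unitarity of $v$ together with invariance of the fixed tensors. By finite presentation, finitely many tensors $T_1,\dots,T_s$ suffice, of degrees $k_j\ge1$. We may assume that $T_1=\sum t_{ab}e_ae_b$ has an invertible matrix $t$.

Let $V=\C^n\oplus\operatorname{span}(f_1,\dots,f_m)$, where $m\geq\max(s,2)$ and $N=n+m>4+\max k_j$. Writing $f^k$ for $f^{\otimes k}$, put
\begin{align*}
E={}&\sum_{i=1}^m i\,f_i^N+\sum_{i=1}^mf_1f_1f_2f_if_1^{N-4}+\sum_{j=1}^sf_1f_1f_2\,T_j\,f_j^{N-3-k_j}\\
&+\sum_{a,b}t_{ab}\,f_1f_1f_2e_af_1e_bf_1^{N-6}+\sum_{a,b}t_{ab}\,e_af_1f_2f_1^{N-4}e_b .
\end{align*}
The first and last sums make $E$ nondegenerate.

Every non-constant word in $E$ has $f_1f_2$ in its second and third places. So if the last $N-1$ letters of one word are the first $N-1$ letters of another, both words are constant. Hence $P_E$ is $0$ on $\C^n$ and $P_Ef_i=i^2f_i$. It follows that $u=v'\oplus z_1\oplus\dots\oplus z_m$, and that $u$ fixes separately the parts of $E$ with different block patterns.

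The first two sums say that all $z_i$ equal one unitary $z$ with $z^N=1$. The term with $T_1$ and the fourth sum say that
\[
v'\,t\,v'^{\,\mathrm T}=z^2t,\qquad v'z\,t\,v'^{\,\mathrm T}=z^3t .
\]
The first equation shows that $t\,v'^{\,\mathrm T}$ is invertible. Comparing the two gives $zv'=v'z$. The remaining relations say exactly that $z^{-1}v'$ fixes every $T_j$. Therefore $\Pol(\G_E)=\Pol(\G)\otimes\C[\Z_N]$.

Now let $\G$ be the dual of a finitely presented group, with $v$ the diagonal matrix of the generators and their inverses. The tensors $T_j$ can be read off the presentation and have integer entries. They consist of $T_1$, the tensors $e_ae_{a^{-1}}$, which force $v$ to be diagonal, and the relators. So $E$ is computable from the presentation, and $\Pol(\G_E)$ is commutative if and only if the group is abelian. This is undecidable by the Adian--Rabin theorem \cite{Ra}.
\end{proof}

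\section{Final remarks and open problems}

Theorem \ref{thm3} gives a complete list, but we have not decided which of its entries are isomorphic for different parameters or twists.

For $N=3$ the non-commutative examples include one that comes from a fusion category with non-integral dimensions. It would be interesting to know which further fusion categories appear for $N=4$, and to study the operator algebras of the golden quantum group.

Finally, Theorem \ref{thmN} concerns unbounded $N$. We do not know whether commutativity of $\Pol(\G_E)$ is already undecidable for some fixed $N$.

\end{document}
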